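\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{observation}[lemma]{Observation}
\newmdtheoremenv{result}{Result}
\theoremstyle{definition}
\newmdtheoremenv{Algorithm}{Algorithm}
\newmdtheoremenv{Distribution}{Distribution}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Far}{\mathrm{Far}}
\newcommand{\Meet}{\mathrm{Meet}}

\title{Short Proofs for Semi-Streaming Single-Source Shortest Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A semi-streaming algorithm reads the edges of an $n$-vertex graph in a few passes and has $n\cdot\mathrm{polylog}(n)$ memory. Assadi, Hoppenworth, and Sundaresan showed that approximating single-source shortest paths in undirected graphs within a constant factor takes $\Omega(\log n/\log\log n)$ passes in this model, and that quadratically more passes suffice. We give short proofs of both of their main theorems, with slightly better parameters.
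\begin{itemize}
\item A $(1+\eps)$-approximate shortest path tree can be found in $O(k^2/\eps)$ passes and, except with probability $2n^{-n}$, in $O(n^{1+1/k}(k^2/\eps+\log n))$ words. The algorithm stores an edge with probability about $n^{j/k-1}$ the $j$-th time the edge violates the triangle inequality. Its output is always correct, and its space is bounded by counting the coins that Dijkstra's algorithm has to look at.
\item An $\alpha$-approximation of one distance in $p$ passes needs $\Omega(p^{-5}\,n^{1+1/(2\alpha(p+1))})$ bits whenever $4\alpha(p+1)\le\log n$. The proof follows two random walks in a random layered graph. It uses no direct sum theorem, no message compression, and no earlier communication lower bound.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

The semi-streaming model of~\cite{FKM05} gives an algorithm $n\cdot\mathrm{polylog}(n)$ memory and lets it scan the edges of an $n$-vertex graph, listed in arbitrary order, a small number of times. This paper is about the number of scans, or passes, needed to approximate \textbf{single-source shortest paths} in \textbf{undirected} graphs.

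\paragraph{Upper bounds.}
With one pass, spanners give an $O(\log n/\log\log n)$-approximation~\cite{FKM05,FKM08}. A $(1+\eps)$-approximation was obtained in $n^{o(1)}$ passes through hopsets~\cite{HKN16}, and in polylogarithmically many passes through transshipment~\cite{BFKL21,AJJ22}. Assadi, Hoppenworth, and Sundaresan~\cite{AHS25} then used multiplicative weights to achieve, for $k\le\ln n$ and with probability $1-n^{-\Omega(n)}$,
\begin{equation}\label{eq:ahs-upper}
O\!\left(\frac{k}{\eps}\cdot n^{1+1/k}\log n\right)\text{ words}\quad\text{and}\quad O\!\left(\frac{k^2}{\eps}\right)\text{ passes}.
\end{equation}

\paragraph{Lower bounds.}
Guruswami and Onak~\cite{GO16} proved that computing one distance exactly in $p$ passes takes $n^{1+1/(2p+2)}/\mathrm{poly}(p,\log n)$ bits. The second main theorem of~\cite{AHS25} extends this to approximation: for $p$ sufficiently smaller than $(\log n)/\alpha$, an $\alpha$-approximation in $p$ passes takes
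\begin{equation}\label{eq:ahs-lower}
\Omega\!\left(p^{-7}\cdot n^{1+\frac{1}{4\alpha(p+2)}}\right)\text{ bits}.
\end{equation}
Both proofs combine a direct sum argument, message compression, and a lower bound for a variant of pointer chasing.

\medskip\noindent
We know of no later simplification of \eqref{eq:ahs-upper} or \eqref{eq:ahs-lower}. The recent progress of~\cite{HLMT26} concerns directed graphs.

\subsection{Our Contributions}

We reprove both bounds by short, direct arguments.

\begin{result}\label{res:upper}
For every integer $k\ge1$ and $\eps\in(0,1)$, a $(1+\eps)$-approximate shortest path tree of a weighted graph can be computed in $O(k^2/\eps)$ passes. The output is always correct, and with probability at least $1-2n^{-n}$ the space is $O(n^{1+1/k}(k^2/\eps+\log n))$ words.
\end{result}

For $k\le\ln n$ this space is at most that of \eqref{eq:ahs-upper}. Aborting when it is exceeded therefore gives Theorem~1 of~\cite{AHS25}. The appendix of that paper also has deterministic and dynamic-stream variants of its algorithm, which we do not revisit.

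\begin{result}\label{res:lower}
If $\alpha\ge1$ and $4\alpha(p+1)\le\log n$, then every $p$-pass algorithm that $\alpha$-approximates the distance between two fixed vertices of an unweighted graph, with probability at least $2/3$, uses $\Omega(p^{-5}\,n^{1+1/(2\alpha(p+1))})$ bits.
\end{result}

This implies \eqref{eq:ahs-lower}, which is Theorem~2 of~\cite{AHS25}, on the whole range $p\le(\log n)/(4\alpha)-2$ treated there.\footnote{The default unit of space in~\cite{AHS25} is the word, but the proof of their lower bound counts bits, and so do we. For $\alpha\le(\log n)^{1/3}$, Result~\ref{res:lower} gives \eqref{eq:ahs-lower} in words as well. Indeed, the ratio of the two bounds is $\Omega(p^2n^{1/(4\alpha(p+1))})$, and either $p^2\ge\log n$ or the second factor is at least $2^{(\log n)^{1/6}/8}$.} In particular, any constant approximation in semi-streaming space needs $\Omega(\log n/\log\log n)$ passes. The case $\alpha=1$ recovers the distance lower bound of~\cite{GO16}.

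\subsection{Our Techniques}

\paragraph{Upper bounds.}
From~\cite{AHS25} we keep the spanner, the focus on edges that violate the triangle inequality, and the final averaging over rounds. Raising the sampling probability of violated constraints goes back to Clarkson~\cite{Cla95}; the version in~\cite{AHS25} follows~\cite{Ass24}. Our change is to fix the probabilities in advance, so that correctness involves no probability at all. To bound the space we defer coin tosses until Dijkstra's algorithm needs them, as Karger, Klein, and Tarjan~\cite{KKT95} did with Kruskal's algorithm.

\paragraph{Lower bounds.}
Our graph is a set chasing instance as in~\cite{FKM08,GO16}, and our one induction is the usual one for pointer chasing~\cite{NW93,GM09,AN21}. That independent, nearly uniform pointers must collide with probability about $1/N$, where $N$ is the size of their range, was used in~\cite{GO16}. Conditioning on such a collision is the idea behind the hard distribution of~\cite{AHS25}. We apply these ideas to a \emph{random walk} in the whole graph, and we handle the conditioning one transcript at a time, in the manner of a corruption bound~\cite{Raz92}. These two steps replace the rest of the earlier proofs.

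\section{Technical Overview}

The two proofs are independent of each other and of this section.

\subsection{Upper Bound}

The algorithm grows a subgraph $H$, starting from a $2k$-spanner. In each of $R$ rounds it computes the distances from the source in $H$ and looks for edges that violate the triangle inequality for these distances. The spanner limits each violation to a factor of $2k$. If no edge has more than $k$ violations, then on average over the rounds each edge is off by a factor of at most $1+2k^2/R$, and hence so is each path.

We simply enforce this limit. At each violation an edge tosses a coin and enters $H$ on heads. Its first coin has bias about $n^{1/k}/n$, each later coin has about $n^{1/k}$ times the bias of the one before, and its $k$-th coin always shows heads.

Why does $H$ stay small? Imagine that a coin is looked at only when Dijkstra's algorithm tries to use its edge. Each head it sees adds a vertex to its tree, so it sees at most $nR$ heads in total. The biases of the coins it looks at therefore add up to about $nR$ at most. But an edge can be violated again only if Dijkstra's algorithm tried to use it, so these coins include all but the last coin of each edge. Adding the last coins costs a factor of about $n^{1/k}$.

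\paragraph{Comparison with~\cite{AHS25}.}
That algorithm controls the sample size by normalizing edge importances, and must then prove that violations are rare. This takes a sampling lemma, proved by a union bound over all spanning trees, and a potential function. Here violations are rare by construction, and the counting argument above is the only use of probability.

\subsection{Lower Bound}

Take a layered graph with $N$ vertices per layer and with $s$ and $t$ at opposite ends. Each vertex outside the middle layer picks $D$ random neighbors one layer closer to the middle. For $D$ small enough, $s$ and $t$ are usually far apart, so a correct algorithm usually says ``far''.

Now, unknown to the algorithm, run one random walk from $s$ and one from $t$ to the middle layer. They meet with probability $1/N$, and if they do then $s$ and $t$ are close. We show that with $S\ll ND/\mathrm{poly}(p)$ bits of memory, the two endpoints are independent and nearly uniform even given the algorithm's memory states. Thus for most sequences of states the walks still meet with probability nearly $1/N$ or more. By Bayes' rule, the algorithm says ``far'' about as often when the walks meet as it does overall, which is a contradiction.

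\paragraph{Comparison with~\cite{AHS25}.}
The table shows what takes the place of each part of their proof.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{7cm}|p{7cm}|}
\hline
\textbf{In \cite{AHS25}} & \textbf{Here}\\
\hline
An OR of many instances, reduced to one by direct sum, compression, and truncation & A walk picks one of $D$ edges at random, so it reads a nearly uniform entry among $ND$\\
\hline
A correlated distribution, analyzed through product graphs and rook sets & A product distribution, and the inequality $xy\ge1-(1-x)_+-(1-y)_+$\\
\hline
Pointer chasing on permutations & Pointer chasing on independent entries\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and $z_+=\max\{z,0\}$, and $\log$ is to base two. As in~\cite{AHS25}, graphs are simple, and a word holds a vertex name or an edge weight. If $A$ is a random element of $[N]$ and $B$ is another random variable, let
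\[
\delta(A\mid B):=\sum_{u\in[N]}\Big(\frac1N-\Pr[A=u\mid B]\Big)_+ .
\]
This function of $B$ is the total variation distance between the conditional distribution of $A$ and the uniform distribution. The one fact we need from information theory is in Appendix~\ref{app:info}.

\subsection*{Graph Primitives}

A subgraph $H$ of $G$ is a $\sigma$-spanner if $\dist_H\le\sigma\cdot\dist_G$ on all pairs of vertices. We use the same spanner construction as~\cite{AHS25}.

\begin{proposition}[\cite{JKMV24}]\label{prop:spanner}
For every integer $k\ge1$, a deterministic one-pass algorithm computes a $2k$-spanner of a graph with non-negative weights in $O(n^{1+1/k}\log n)$ words.
\end{proposition}

\subsection*{Coin Tossing}

The \emph{bias} of a coin is its probability of heads. We use the following standard adaptive form of the Chernoff bound.

\begin{fact}\label{fact:coins}
Finitely many independent coins lie face down. We turn some of them over one by one, deciding which is next and when to stop from the outcomes seen so far. Let $h$ be the number of heads seen and $\mu$ the total bias of the coins turned over. For any $\tau>0$, each of the inequalities
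\[
h\le2(\mu+\tau)\qquad\text{and}\qquad\mu\le2(h+\tau)
\]
holds with probability at least $1-e^{-\tau}$.
\end{fact}
\begin{proof}
Turning over a coin of bias $q$ multiplies $2^he^{-\mu}$ by a factor of mean $(1+q)e^{-q}\le1$, and $2^{-h}e^{\mu/2}$ by a factor of mean $(1-q/2)e^{q/2}\le1$. So both quantities end with expectation at most $1$. By Markov's inequality, each is at most $e^\tau$ with probability at least $1-e^{-\tau}$. Now take logarithms.
\end{proof}

\section{The Upper Bound}

The formal version of Result~\ref{res:upper} is as follows.

\begin{theorem}\label{thm:upper}
Let $G=(V,E,w)$ be an undirected $n$-vertex graph with non-negative weights, given as an insertion-only stream. For any $s\in V$, integer $k\ge1$, and $\eps\in(0,1)$, there is an algorithm that always returns a $(1+\eps)$-approximate shortest path tree rooted at $s$ after $O(k^2/\eps)$ passes. With probability at least $1-2n^{-n}$ it uses
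\[
O\!\left(n^{1+1/k}\cdot\Big(\frac{k^2}{\eps}+\log n\Big)\right)\text{ words}.
\]
\end{theorem}

The spanner reveals the component of $s$, so we may assume that $G$ is connected. An edge $e=(u,v)$ \textbf{violates} a vector $d\in\mathbb{R}^V$ if $|d(u)-d(v)|>w(e)$.

\begin{Algorithm}\label{alg:main}
Let $R:=\lceil2k^2/\eps\rceil$, $\lambda:=\lceil n^{1/k}\rceil$, and $q_j:=\lambda^{j-k}$ for $j\in[k]$.
\begin{enumerate}
\item Let $H$ be a $2k$-spanner of $G$.
\item For $r=1,\dots,R$:
\begin{enumerate}
\item Let $d_r:=\dist_H(s,\cdot)$.
\item For each edge $e$ that violates $d_r$: if this is the $j$-th violation by $e$, toss a new coin $(e,j)$ of bias $q_j$, and add $e$ to $H$ on heads.
\end{enumerate}
\item Return a shortest path tree of $H$ rooted at $s$.
\end{enumerate}
\end{Algorithm}

Once an edge is in $H$, the triangle inequality keeps it from violating any later $d_r$. Since $q_k=1$, \emph{no edge has more than $k$ violations}.

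\begin{lemma}\label{lem:correct}
At the end of Algorithm~\ref{alg:main}, $\dist_H(s,t)\le(1+\eps)\dist_G(s,t)$ for all $t\in V$.
\end{lemma}
\begin{proof}
For an edge $e=(u,v)$, the difference $|d_r(u)-d_r(v)|$ is at most $w(e)$ in all but $k$ rounds. It is at most $2k\,w(e)$ in every round, because $H$ contains the spanner. Hence
\[
\sum_{r=1}^R|d_r(u)-d_r(v)|\le(R+2k^2)\,w(e)\le(1+\eps)R\,w(e).
\]
Adding this along a shortest path from $s$ to $t$ gives $\sum_rd_r(t)\le(1+\eps)R\dist_G(s,t)$. As $H$ only grows, its final distance from $s$ to $t$ is at most every $d_r(t)$.
\end{proof}

\begin{lemma}\label{lem:size}
With probability at least $1-2n^{-n}$, Algorithm~\ref{alg:main} adds $O(\lambda n(R+\log n))$ edges to $H$.
\end{lemma}
\begin{proof}
Toss all coins $(e,j)\in E\times[k]$ in advance, face down, and put $\tau:=n\ln n$. Let $c_e$ be the total number of violations by $e$, and define
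\[
\mu:=\sum_{e\in E}\sum_{j=1}^{c_e}q_j,\qquad\mu':=\sum_{e\in E}\sum_{j=1}^{c_e-1}q_j .
\]
The algorithm turns over coins of total bias $\mu$ and adds one edge per head. By Fact~\ref{fact:coins}, it adds at most $2(\mu+\tau)$ edges, except with probability $n^{-n}$. Since $q_{j+1}=\lambda q_j$ and $q_1\le\lambda/n$,
\[
\mu\le|E|\,q_1+\lambda\mu'\le\lambda(n+\mu').
\]
It remains to show that $\mu'\le2(nR+\tau)$ except with probability $n^{-n}$. For this we recompute $d_1,\dots,d_R$ from the same coins, with all of $G$ in view, turning coins over only when needed.

Suppose $d_1,\dots,d_{r-1}$ are known, and let $H_r$ be the graph $H$ at the start of round $r$. Consider an edge $e$ with $j$ violations so far. If $j=0$, then $e\in H_r$ exactly when $e$ is in the spanner. Otherwise $e\in H_r$ exactly when its latest coin $(e,j)$ is heads. So we can \emph{test} whether $e\in H_r$ by looking at no coin other than $(e,j)$.

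Start from $A=\{s\}$ and $d_r(s)=0$, and repeat the following until $A=V$. Among the edges $(u,v)$ of $G$ with $u\in A$ and $v\notin A$ that are untested in this round, test one that minimizes $d_r(u)+w(u,v)$. If it is in $H_r$, put $v$ in $A$ and set $d_r(v):=d_r(u)+w(u,v)$. This is Dijkstra's algorithm on $H_r$, so it computes $d_r$ correctly. It has two further properties.
\begin{enumerate}[label=$(\roman*)$]
\item Every head it sees enlarges $A$. Over all rounds, it therefore sees at most $nR$ heads.
\item It tests every edge $e=(u,v)$ that violates $d_r$. Indeed, say $d_r(u)+w(e)<d_r(v)$. Then $u$ enters $A$ before $v$, and if $e$ were still untested it would be preferred to the edge that brings in $v$.
\end{enumerate}
By $(ii)$, the coin $(e,j)$ is turned over whenever $e$ has a $(j+1)$-st violation. The coins turned over thus have total bias at least $\mu'$. By $(i)$ and Fact~\ref{fact:coins}, their total bias is at most $2(nR+\tau)$, except with probability $n^{-n}$.
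\end{proof}

\subsection{A Streaming Implementation of Algorithm~\ref{alg:main}}

The spanner takes one pass and $O(n^{1+1/k}\log n)$ words by Proposition~\ref{prop:spanner}. We store $H$ and all the vectors $d_r$; the vectors take $O(nR)$ words. Each round is then a single pass, since the number of violations by an arriving edge can be recomputed from $d_1,\dots,d_r$. This makes $R+1$ passes. As $\lambda\le2n^{1/k}$, Lemmas~\ref{lem:correct} and~\ref{lem:size} prove Theorem~\ref{thm:upper}.

\section{The Lower Bound}

We now prove Result~\ref{res:lower}. An $\alpha$-approximation of a distance $x$ is a number in $[x,\alpha x]$, and $n$ is assumed to exceed a large absolute constant.

\begin{theorem}\label{thm:lower}
Let $\alpha\ge1$, and let $p\ge1$ be an integer with $4\alpha(p+1)\le\log n$. Suppose a randomized streaming algorithm makes at most $p$ passes over an undirected unweighted $n$-vertex graph, uses $S$ bits, and $\alpha$-approximates the distance between two fixed vertices with probability at least $2/3$. Then
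\[
S=\Omega\!\left(p^{-5}\cdot n^{1+\frac{1}{2\alpha(p+1)}}\right).
\]
\end{theorem}

We define the input and the two walks in Section~\ref{sec:graph}. Section~\ref{sec:finish} derives the theorem from a lemma saying that the walks end at nearly uniform vertices, and Section~\ref{sec:chase} proves that lemma.

\subsection{Layered Graphs and Random Walks}\label{sec:graph}

Set
\[
m:=p+1,\qquad N:=\Big\lfloor\frac{n}{2m+1}\Big\rfloor,\qquad D:=\Big\lfloor\frac12\Big(\frac N{12}\Big)^{1/(2\alpha m)}\Big\rfloor .
\]
We have $N/12\ge\sqrt n$ and $2\alpha m\le\frac12\log n$, so $D\ge1$. Since also $m^{1/m}=O(1)$,
\begin{equation}\label{eq:ND}
ND=\Omega\big(n^{1+1/(2\alpha m)}/m\big).
\end{equation}

\begin{Distribution}\label{dist:graph}
The graph $G$ has layers $V_0,\dots,V_{2m}$, each a copy of $[N]$, and any remaining vertices are isolated. Fix $s\in V_0$ and $t\in V_{2m}$.
\begin{enumerate}[label=$(\roman*)$]
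\item Draw independent uniformly random \textbf{tables} $X_1,\dots,X_m,Y_1,\dots,Y_m:[N]\times[D]\to[N]$.
\item For all $(u,c)$, table $X_i$ joins $u\in V_{i-1}$ to $X_i(u,c)\in V_i$, and table $Y_i$ joins $u\in V_{2m-i+1}$ to $Y_i(u,c)\in V_{2m-i}$. Repeated edges are listed once.
\[
s\in V_0\xrightarrow{X_1}V_1\xrightarrow{X_2}\cdots\xrightarrow{X_m}V_m\xleftarrow{Y_m}\cdots\xleftarrow{Y_2}V_{2m-1}\xleftarrow{Y_1}V_{2m}\ni t
\]
\item The stream lists the edges table by table, in the order $X_m,\dots,X_1,Y_m,\dots,Y_1$.
\end{enumerate}
\end{Distribution}

\begin{claim}\label{clm:far}
$\Pr[\dist_G(s,t)\le2\alpha m]\le1/12$.
\end{claim}
\begin{proof}
There are at most $(2N)^{\ell-1}$ candidate paths from $s$ to $t$ with $\ell$ edges. Each edge of such a path can come from only $D$ table entries, and distinct edges must come from distinct entries. So the path is present with probability at most $(D/N)^\ell$. Summing over $\ell\le2\alpha m$ gives at most $\sum_\ell(2D)^\ell/(2N)\le(2D)^{2\alpha m}/N\le1/12$.
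\end{proof}

Next draw $c_1,\dots,c_m,c'_1,\dots,c'_m\in[D]$ uniformly and independently of everything else. These are not part of the input. They define two walks:
\[
a_0:=s,\quad a_i:=X_i(a_{i-1},c_i);\qquad b_0:=t,\quad b_i:=Y_i(b_{i-1},c'_i).
\]
Let $\Meet$ be the event that $a_m=b_m$. It has probability $1/N$, and it implies $\dist_G(s,t)\le2m$.

Consider a deterministic algorithm with $S$ bits of memory that makes $p$ passes (add idle passes if needed). Its \textbf{transcript} lists its memory state after each table in each pass. Let $\Pi_j$ be the transcript of the first $j$ passes, with $\Pi_0$ empty. The full transcript $\Pi:=\Pi_p$ has $2mpS$ bits and determines the output. The next observation is the familiar rectangle property.

\begin{observation}\label{obs:rect}
Given any prefix of the transcript, all the tables and all the $c_i,c'_i$ are mutually independent. Extending the prefix by one state changes only the conditional distribution of the table just read.
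\end{observation}
\begin{proof}
Given a prefix, the next state is a function of the next table alone. Conditioning a product distribution on a function of one coordinate leaves it a product and changes only that coordinate. The claim follows by induction.
\end{proof}

\subsection{Finishing the Proof of Theorem~\ref{thm:lower}}\label{sec:finish}

\begin{lemma}\label{lem:chase}
Let $\gamma:=\sqrt{mpS/(ND)}$. For any deterministic algorithm as above and $0\le j\le p$,
\[
\E\,\delta(a_{j+1}\mid\Pi_j)\le j\gamma\qquad\text{and}\qquad\E\,\delta(b_{j+1}\mid\Pi_j)\le j\gamma .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Run the algorithm on Distribution~\ref{dist:graph}, and let $\Far$ be the event that its output exceeds $2\alpha m$. By correctness and Claim~\ref{clm:far}, $\Pr[\Far]\ge\frac23-\frac1{12}$. By correctness again, $\Pr[\Far\mid\Meet]\le\frac13$. Thus
\begin{equation}\label{eq:gap}
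\Pr[\Far]-\Pr[\Far\mid\Meet]\ge\tfrac14 .
\end{equation}
The algorithm's random bits are independent of the tables and walks, so by averaging we can fix them while keeping \eqref{eq:gap}. The algorithm is now deterministic.

Given $\Pi$, the endpoints $a_m$ and $b_m$ are independent by Observation~\ref{obs:rect}. For $x,y\ge0$ we have
\[
xy\ge\min\{x,1\}\cdot\min\{y,1\}\ge1-(1-x)_+-(1-y)_+ .
\]
Apply this to $x=N\Pr[a_m=u\mid\Pi]$ and $y=N\Pr[b_m=u\mid\Pi]$, and average over $u\in[N]$, to get
\[
N\Pr[\Meet\mid\Pi]\ge1-\delta(a_m\mid\Pi)-\delta(b_m\mid\Pi).
\]
Since $\Pi$ determines $\Far$ and $\Pr[\Meet]=1/N$, Lemma~\ref{lem:chase} with $j=p$ yields
\[
\Pr[\Far\mid\Meet]=\E\big[\mathbf 1_{\Far}\cdot N\Pr[\Meet\mid\Pi]\big]\ge\Pr[\Far]-2p\gamma .
\]
Comparing with \eqref{eq:gap} gives $p\gamma\ge1/8$, that is, $S\ge ND/(64mp^3)$. The theorem follows from \eqref{eq:ND}.
\end{proof}

\subsection{Lower Bound for Chasing a Random Walk}\label{sec:chase}

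\begin{proof}[Proof of Lemma~\ref{lem:chase}]
We treat the walk from $s$. The only property of the order we use is that $X_{j+1}$ precedes $X_1,\dots,X_j$ in each pass, so the same proof applies to the walk from $t$.

We induct on $j$. The case $j=0$ holds because $a_1$ is uniform. For $j\ge1$, let $\Gamma$ be the prefix of the transcript that ends just after $X_{j+1}$ is read in pass $j$. Observation~\ref{obs:rect} has two consequences.
\begin{enumerate}[label=$(\roman*)$]
\item $X_{j+1}$ has the same distribution given $\Pi_j$ as given $\Gamma$, because it is not read in between.
\item $a_j$ has the same distribution given $\Gamma$ as given $\Pi_{j-1}$, because none of $X_1,\dots,X_j$ is read in between.
\end{enumerate}
Measure what $\Gamma$ reveals about a step out of vertex $u$ by
\[
f_\Gamma(u):=\frac1D\sum_{c\in[D]}\delta\big(X_{j+1}(u,c)\mid\Gamma\big)\in[0,1].
\]
Given $\Pi_j$, the variables $X_{j+1}$, $a_j$, and $c_{j+1}$ are independent, and $c_{j+1}$ is uniform. So the distribution of $a_{j+1}=X_{j+1}(a_j,c_{j+1})$ given $\Pi_j$ is a mixture of those of the entries $X_{j+1}(u,c)$, with weights $\Pr[a_j=u\mid\Pi_j]/D$. By $(i)$ and the convexity of total variation distance, $\delta(a_{j+1}\mid\Pi_j)\le\E[f_\Gamma(a_j)\mid\Pi_j]$. Therefore
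\begin{align*}
\E\,\delta(a_{j+1}\mid\Pi_j)&\le\E\,f_\Gamma(a_j)\\
&\le\E\Big[\frac1N\sum_{u\in[N]}f_\Gamma(u)\Big]+\E\,\delta(a_j\mid\Gamma)\\
&\le\gamma+(j-1)\gamma .
\end{align*}
The second line conditions on $\Gamma$ and replaces $a_j$ by a uniform vertex, which costs at most $\delta(a_j\mid\Gamma)$ because $0\le f_\Gamma\le1$. In the third line, the first term is bounded by Fact~\ref{fact:index}, applied to the $ND$ entries of $X_{j+1}$ and the at most $2mpS$ bits of $\Gamma$. The second term is bounded by $(ii)$ and induction.
\end{proof}

\appendix

\section{Background on Information Theory}\label{app:info}

The following standard fact says that a short message reveals little about a typical entry of a random table. We write $\mathbb I$ for mutual information in bits; see~\cite{CT06} for its basic properties.

\begin{fact}\label{fact:index}
Let $Z_1,\dots,Z_L$ be independent and uniform in $[N]$, and let $\Gamma$ be a random variable with at most $2^C$ values. Then
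\[
\frac1L\sum_{i=1}^L\E\,\delta(Z_i\mid\Gamma)\le\sqrt{\frac{C}{2L}} .
\]
\end{fact}
\begin{proof}
Pinsker's and Jensen's inequalities give $\E\,\delta(Z_i\mid\Gamma)\le\sqrt{\mathbb I(Z_i;\Gamma)/2}$. By independence, $\sum_i\mathbb I(Z_i;\Gamma)\le\mathbb I(Z_1,\dots,Z_L;\Gamma)\le C$. Average over $i$ and use the concavity of the square root.
\end{proof}

\end{document}
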